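\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\kk}{\Bbbk}
\newcommand{\Fs}{\mathbb{F}^{\mathrm{ssc}}}
\newcommand{\Fgen}{\mathbb{F}^{\mathrm{gen}}}
\newcommand{\Rgen}{\widehat{R}_{\mathrm{gen}}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{even}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\grade}{grade}

\begin{document}
\title[The ADE correspondence via Gaussian decomposition]{The ADE correspondence for grade three perfect ideals via Gaussian decomposition}
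\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guerrieri, Ni and Weyman that classifies grade 3 perfect ideals with Dynkin Betti numbers. We show directly that the three differentials of a perfect resolution of Dynkin format are blocks of a single element of the corresponding Chevalley group. The argument needs no generic ring and works in every characteristic. We also recover their surjectivity theorem for higher structure maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A proper ideal $I$ of a local ring $R$ is \emph{perfect of grade 3} if $R/I$ has a finite free resolution
\[
\mb{F}\colon 0 \to F_3 \xrightarrow{d_3} F_2 \xrightarrow{d_2} F_1 \xrightarrow{d_1} F_0
\]
whose dual is again acyclic. The analogous ideals of grade 2 are described by the Hilbert--Burch theorem. In grade 3, Buchsbaum and Eisenbud \cite{BE77} described the Gorenstein ideals and the almost complete intersections. In each of these cases, one generic ideal specializes along local homomorphisms to all ideals with the given Betti numbers. This is no longer so for the Betti numbers $(1,5,6,2)$; see \cite{Brown} and \cite[\S1]{GNW}.

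Weyman \cite{W89,W18} attached a three-armed graph $T$ to the sequence of ranks of $\mb{F}$, which is called its \emph{format}. The format is \emph{Dynkin} if $T$ is a Dynkin diagram. For cyclic modules, type $D$ accounts for the two families of \cite{BE77}, and type $E$ gives
\[
(1,5,6,2),\quad (1,6,7,2),\quad (1,5,7,3),\quad (1,7,8,2),\quad (1,5,8,4).
\]
Let $G$ be the split simply connected group with diagram $T$. Two vertices $x_1,z_1$ of $T$ determine parabolic subgroups $P_x^+,P_z^-$ and subgroups $W_x,W_z$ of the Weyl group $W$. For a format of a cyclic module, the complement of the open $P_z^-$-orbit in $G/P_x^+$ is a Schubert variety of codimension 3. Write $I_\sigma$ for its ideal in the local ring at the torus-fixed point indexed by $\sigma\in W$. Guerrieri, Ni and Weyman proved the following in characteristic zero \cite[Theorems 5.3 and 5.4]{GNW}.

\begin{introthm}\label{A}
Fix a Dynkin format $(1,f_1,f_2,f_3)$ and a field $\kk$. For each double coset $[\sigma]\neq[e]$ in $W_z\backslash W/W_x$, the ideal $I_\sigma$ is perfect of grade 3 with Betti numbers $b_i\le f_i$. Every grade 3 perfect ideal with $b_i\le f_i$ in a local $\kk$-algebra is a local specialization of $I_\sigma$ for exactly one double coset $[\sigma]$.
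\end{introthm}

Their proof goes through Weyman's generic ring $\Rgen$. A homomorphism $w\colon\Rgen\to R$ inducing $\mb{F}$ enlarges the differentials, and the Buchsbaum--Eisenbud multipliers $a_2,a_3$ of \cite{BE74}, to \emph{higher structure maps}. The central step is \cite[Theorem 4.1]{GNW}:

\begin{introthm}\label{B}
In characteristic zero, let $\mb{F}$ have Dynkin format, with $\mb{F}$ and $\mb{F}^*$ acyclic. For every $w\colon\Rgen\to R$ inducing $\mb{F}$, the maps $w^{(1)},w^{(2)},w^{(3)},w^{(a_2)},w^{(a_3)}$ are surjective.
\end{introthm}

To prove it, they take structure maps for both $\mb{F}$ and $\mb{F}^*$, from two generic rings. On the open set $U$ where $\mb{F}$ splits, they combine these into invertible matrices. They then check that the result does not depend on the splitting, and extend it to $\Spec R$. The later classification of grade 3 licci ideals \cite{GNW2} is also built on $\Rgen$.

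We will see that the invertible matrices can be found without any structure maps. In the Gorenstein case, $d_2$ can be taken to be an alternating matrix $A$, and so it is a corner of the orthogonal matrix $\left[\begin{smallmatrix}A&1\\1&0\end{smallmatrix}\right]$. In general an element $g\in G(R)$ acts on the three fundamental representations at the tips of $T$, and one corner from each of these three matrices gives a complex $\mb{F}(g)$. We prove:

\begin{introthm}\label{C}
Let $R$ be any commutative ring and $\mb{F}$ a complex of Dynkin format over $R$, with $\mb{F}$ and $\mb{F}^*$ acyclic. After one row of $d_1$ is multiplied by a unit, $\mb{F}=\mb{F}(g)$ for some $g\in G(R)$.
\end{introthm}

The proof takes about a page. Gaussian decomposition shows that the solutions of $\mb{F}(g)=\mb{F}$ over $U$ form a torsor under a unipotent group. The complement of $U$ has grade at least 3, so $H^1(U,\mc{O})=0$ and $H^0(U,\mc{O})=R$. The first equality gives a solution over $U$, and the second extends it to $\Spec R$.

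Theorem~\ref{A} then follows from the Bruhat decomposition. This route uses neither generic rings nor the known resolutions, equations and Cohen--Macaulay property of Schubert varieties. The ring $\Rgen$ enters only for Theorem~\ref{B}, whose statement mentions it.

Several ingredients come from earlier work. The complexes $\mb{F}(g)$ are those of Ni and Weyman \cite{NW}, who followed Sam and Weyman \cite{SW}. The plan of mapping $U$ to $G$ and extending the map because $G$ is affine is from \cite[\S4]{GNW}, as is the passage from a point of $G/P_x^+$ to a generic example. Lemma~\ref{lem:grade} is a form of the acyclicity lemma \cite{PS} and is close to \cite[\S5]{W18}. The test for the big cell in Lemma~\ref{lem:fibre} is the standard one by generalized principal minors; see \cite{FZ}. Our contribution is the torsor argument, which takes the place of the two generic rings.

We fix notation in \S\ref{sec:bg}, and prove Theorems~\ref{C}, \ref{A} and \ref{B} in \S\ref{sec:lift}, \S\ref{sec:class} and \S\ref{sec:surj} respectively. One computation in $\Rgen$, needed only in \S\ref{sec:surj}, is placed in Appendix~\ref{sec:app}.

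\section{Background on complexes and Chevalley groups}\label{sec:bg}

Rings are commutative and need not be Noetherian. We omit $\otimes R$ when the ring is clear.

\subsection{Complexes of length three}
Fix $r_1\ge1$, $r_2\ge2$, $r_3\ge1$ and put
\[
F_0=\mb{Z}^{r_1},\quad C=\mb{Z}^{r_2},\quad F_3=\mb{Z}^{r_3},\qquad F_1=C\oplus F_0,\quad F_2=C\oplus F_3,
\]
with bases ordered as written. A complex of format $(r_1,r_1+r_2,r_2+r_3,r_3)$ over $R$ is given by matrices $d_i\colon F_i\otimes R\to F_{i-1}\otimes R$. The group $\Gamma=\prod\GL(F_i)$ acts on complexes by $d_i\mapsto\phi_{i-1}d_i\phi_i^{-1}$. We put $\Gamma'=\prod\SL(F_i)$.

\subsubsection{Exact complexes and their determinants}\label{bg:det}
The \emph{standard split complex} $\Fs$ is the one whose differentials are the identity maps of the summands $F_3$, $C$ and $F_0$. Its stabilizer in $\Gamma$ consists of the elements
\begin{equation}\label{eq:aut}
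\phi_0=A,\qquad \phi_1=\begin{bmatrix}E&\ast\\0&A\end{bmatrix},\qquad \phi_2=\begin{bmatrix}E&0\\ \ast&B\end{bmatrix},\qquad \phi_3=B.
\end{equation}
Let $D$ be the torus of diagonal elements in this stabilizer.

The character $\delta(\phi)=\prod_i\det(\phi_i)^{(-1)^i}$ is trivial on \eqref{eq:aut}. Since $\det A$, $\det E$ and $\det B$ can be prescribed freely in $D$,
\begin{equation}\label{eq:kerdelta}
\{\phi\in\Gamma(R):\delta(\phi)=1\}=\Gamma'(R)\,D(R).
\end{equation}
An exact complex $\mb{F}$ on a scheme is Zariski locally of the form $\phi\cdot\Fs$. The units $\delta(\phi)$ glue to a unit $\delta(\mb{F})$, the \emph{determinant} of $\mb{F}$. If $\delta(\mb{F})=1$, then by \eqref{eq:kerdelta} the local elements $\phi$ can be chosen in $\Gamma'$.

\subsubsection{Grade}
Let $J=(h_1,\dots,h_m)\subseteq R$ and $U=\Spec R\setminus V(J)$. Let $K$ be the extended \v{C}ech complex $R\to\bigoplus R_{h_i}\to\cdots$, starting in degree 0. We write $\grade J\ge3$ if $H^q(K)=0$ for $q\le2$, or equivalently if
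\begin{equation}\label{eq:coh}
H^0(U,\mc{O})=R\qquad\text{and}\qquad H^1(U,\mc{O})=0.
\end{equation}
For Noetherian rings this is the usual condition. The unit ideal satisfies it.

\begin{lem}\label{lem:grade}
Let $\mb{F}$ be a complex as above and $J$ the ideal of $r_1\times r_1$ minors of $d_1$. Then $\mb{F}$ and $\mb{F}^*$ are both acyclic if and only if $\mb{F}$ is exact on $U$ and $\grade J\ge3$.
\end{lem}

\begin{proof}
As $d_1$ is surjective on $U$, both conditions imply that $\mb{F}$ is exact on $U$, so we assume this. Let $\mb{E}$ be $\mb{F}$ or $\mb{F}^*$, placed in cohomological degrees $0,\dots,3$. It is split exact over $R_h$ for $h\in J$. Hence $\mb{E}\otimes K\to\mb{E}$ is a quasi-isomorphism, and there is a spectral sequence
\[
E_1^{p,q}=\mb{E}^p\otimes H^q(K)\Longrightarrow H^{p+q}(\mb{E}).
\]
If $\grade J\ge3$, it shows that $\mb{E}$ has no cohomology below degree 3.

Conversely, let $q$ be least with $M=H^q(K)\ne0$, if there is such a $q$. Then $H^q(\mb{F}^*)=\ker(d_1^*\otimes M)$. McCoy's theorem \cite[Chapter 3]{Northcott} says that $d_1^*\otimes M$ is injective only if $(0:_MJ)=0$. But every element of $M$ is killed by a power of $J$. Thus $H^q(\mb{F}^*)\neq0$, and acyclicity of $\mb{F}^*$ forces $q\ge3$.
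\end{proof}

We call $\mb{F}$ \emph{perfect} when these conditions hold. In that case $\delta(\mb{F}|_U)$ is a unit of $R$ by \eqref{eq:coh}, and we denote it by $\delta(\mb{F})$. Dividing one row of $d_1$ by this unit makes the determinant 1.

\subsection{The group $G$}
Let $T$ be the graph
\[
\begin{tikzcd}[column sep=small,row sep=small]
x_{r_1}\ar[r,dash]&\cdots\ar[r,dash]&x_1\ar[r,dash]&u\ar[r,dash]\ar[d,dash]&y_1\ar[r,dash]&\cdots\ar[r,dash]&y_{r_2-2}\\
&&&z_1\ar[r,dash]&z_2\ar[r,dash]&\cdots\ar[r,dash]&z_{r_3}
\end{tikzcd}
\]
We set $y_0=u$ and count $u$ as part of the $y$-arm. From now on $T$ is a Dynkin diagram.

\subsubsection{Subgroups}
Let $G$ be the simply connected Chevalley group scheme over $\mb{Z}$ with diagram $T$, with a fixed pinning. Our reference for its structure is \cite[Part II]{Jantzen}. It is affine and integral. Write $H$ for the maximal torus, $N^\pm$ for the maximal unipotent subgroups, and $\alpha_t,\omega_t,s_t$ for the simple roots, fundamental weights and simple reflections. Multiplication embeds $N^-\times H\times N^+$ in $G$ as an open subscheme, the \emph{big cell}. For every field $k$ we have the Bruhat decomposition $G(k)=\coprod_{\sigma\in W}N^-(k)H(k)\dot\sigma N^+(k)$.

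Let $P_x^+\supset N^+$ and $P_z^-\supset N^-$ be the maximal parabolics for $x_1$ and $z_1$. Denote their unipotent radicals by $N_x^+,N_z^-$, their Weyl groups by $W_x,W_z$, and the derived groups of their Levi factors by $L_x,L_z$. We identify
\[
L_x=\SL(F_0)\times\SL(F_2),\qquad L_z=\SL(F_1)\times\SL(F_3)
\]
as pinned groups, by listing the simple roots of each factor in the following order:
\begin{align*}
\SL(F_0)&\colon x_2,\dots,x_{r_1}, & \SL(F_1)&\colon y_{r_2-2},\dots,y_1,u,x_1,\dots,x_{r_1},\\
\SL(F_3)&\colon z_2,\dots,z_{r_3}, & \SL(F_2)&\colon y_{r_2-2},\dots,y_1,u,z_1,\dots,z_{r_3}.
\end{align*}
Positive roots correspond to upper triangular matrices. An element $\phi\in\Gamma'$ thus gives two elements of $G$, namely $\phi_\ev=(\phi_0,\phi_2)\in L_x$ and $\phi_\od=(\phi_1,\phi_3)\in L_z$.

Each simple root subgroup appears in one or two of the groups $\SL(F_i)$. The torus $D$ scales it by a character, the same in both, which we also call $\alpha_t$. These characters are linearly independent. They map $D$ to the adjoint torus, so each $\tau\in D$ defines an automorphism $\theta_\tau$ of $G$. It preserves every double coset $P_z^-\dot\sigma P_x^+$.

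\subsubsection{Representations}\label{bg:reps}
Let $V(\lambda)$ be the Weyl module over $\mb{Z}$ with highest weight $\lambda$, and $v$ its highest weight generator. For $V=V(\lambda)$, the \emph{$j$-th $z_1$-component} is the sum of the weight spaces $V_{\lambda-\beta}$ in which $\alpha_{z_1}$ has coefficient $j$ in $\beta$. Let $V^z$ be the component with $j=0$, and define $V^x$ in the same way using $x_1$. These are the Weyl modules for $L_z$ and $L_x$ generated by $v$. Write
\[
\iota\colon V^x\hookrightarrow V,\qquad \pi\colon V\twoheadrightarrow V^z
\]
for the inclusion and the projection. The map $\iota$ is $P_x^+$-equivariant, with $N_x^+$ acting trivially on $V^x$. The map $\pi$ is $P_z^-$-equivariant, with $N_z^-$ acting trivially on $V^z$.

We need the modules at the three tips of $T$. Matching highest weight vectors gives the following identifications.
\[
\begin{array}{l|ccc}
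V & V^x & V^z & V^x\cap V^z\\ \hline
V_1=V(\omega_{x_{r_1}}) & F_0^* & F_1^* & F_0^*\\
V_2=V(\omega_{y_{r_2-2}}) & F_2 & F_1 & C\\
V_3=V(\omega_{z_{r_3}}) & F_2^* & F_3^* & F_3^*
\end{array}
\]
Let $t_1,t_2,\dots$ be the vertices of the arm belonging to $V_i$, starting from its tip. From the top down, the weights of $V_i^x\cap V_i^z$ are
\begin{equation}\label{eq:weights}
\omega_{t_1},\quad \omega_{t_2}-\omega_{t_1},\quad \omega_{t_3}-\omega_{t_2},\quad\dots,
\end{equation}
one for each vertex of the arm. The module $C$ has one more weight, $\omega_{x_1}+\omega_{z_1}-\omega_u$.

\subsection{The complexes $\mb{F}(g)$}
For $g\in G(R)$, the composites $\pi g\iota$ on $V_1,V_2,V_3$ are maps
\[
d_1^*\colon F_0^*\to F_1^*,\qquad d_2\colon F_2\to F_1,\qquad d_3^*\colon F_2^*\to F_3^*.
\]
We let $\mb{F}(g)$ be the triple $(d_1,d_2,d_3)$. By the last column of the table, $\mb{F}(1)=\Fs$.

\begin{lem}\label{lem:Fg}
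Let $g\in G(R)$.
\begin{enumerate}
\item $\mb{F}(n\,\phi_\od\, g\,\phi_\ev^{-1}\,n')=\phi\cdot\mb{F}(g)$ for $n\in N_z^-(R)$, $n'\in N_x^+(R)$ and $\phi\in\Gamma'(R)$.
\item $\mb{F}(\theta_\tau g)=\tau\cdot\mb{F}(g)$ for $\tau\in D(R)$.
\item $\mb{F}(g)$ is a complex. If $g\in P_z^-(R)P_x^+(R)$, it is exact of determinant 1.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) restates the equivariance of $\pi$ and $\iota$.

On $V(\lambda)$, the automorphism $\theta_\tau$ is conjugation by the operator that multiplies the weight space $V_{\lambda-\beta}$ by $\beta(\tau)^{-1}$. On $V_i^x$ and $V_i^z$ this operator is the natural action of $\tau$, up to one common scalar. This gives (2).

For $h\in H(R)$, the triple $\mb{F}(h)$ is obtained from $\Fs$ by letting $h$ act on $F_0^*$, $C$ and $F_3^*$, so it is an exact complex. By \eqref{eq:weights}, the weights of these three modules add up to $\omega_{x_1}$, $\omega_{x_1}+\omega_{z_1}$ and $\omega_{z_1}$. The alternating sum is zero, so $\delta(\mb{F}(h))=1$. Since $P_z^-P_x^+=N_z^-L_zHL_xN_x^+$, part (1) now gives the second claim of (3). In particular $d_1d_2$ and $d_2d_3$ vanish on the big cell, and hence on all of $G$.
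\end{proof}

\section{Lifting perfect complexes to $G$}\label{sec:lift}

The following is Theorem~\ref{C}, together with a uniqueness statement. Let $\mc{N}=N_z^-\times N_x^+$ act on $G$ by $(n,n')\cdot g=ngn'^{-1}$.

\begin{thm}\label{thm:lift}
Let $\mb{F}$ be a perfect complex of Dynkin format over a ring $R$, with $\delta(\mb{F})=1$. Then the set $\{g\in G(R):\mb{F}(g)=\mb{F}\}$ is nonempty, and $\mc{N}(R)$ acts simply transitively on it.
\end{thm}

\subsection{The standard split complex}

\begin{lem}\label{lem:fibre}
For any ring $R$ and $g\in G(R)$, we have $\mb{F}(g)=\Fs$ if and only if $g=nn'$ with $n\in N_z^-(R)$ and $n'\in N_x^+(R)$. The factors $n,n'$ are unique.
\end{lem}

\begin{proof}
Sufficiency is Lemma~\ref{lem:Fg}(1), and uniqueness holds because $N^-\cap N^+$ is trivial. Suppose that $\mb{F}(g)=\Fs$.

We first show that $g\in N^-(R)N^+(R)$. Let $t=t_j$ be any vertex of $T$, in the notation of \eqref{eq:weights}, and let $V_i$ be the module for its arm. Let $\Delta_t$ be the function on $G$ given by the principal $j\times j$ minor on $V_i$ for the first $j$ weights in \eqref{eq:weights}. These weights have multiplicity one and sum $\omega_t$. Every weight of $V_i$ above one of them is again one of them. Therefore:
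\begin{itemize}
\item $\Delta_t$ is invariant under $N^-$ on the left and under $N^+$ on the right;
\item $\Delta_t(h)=\omega_t(h)$ for $h\in H$;
\item $\Delta_t(h\dot\sigma)=0$ unless $\sigma$ permutes these $j$ weights, in which case $\sigma\omega_t=\omega_t$.
\end{itemize}
Now $\Delta_t(g)$ is a minor of a differential of $\mb{F}(g)=\mb{F}(1)$, so it equals 1. Only the identity of $W$ fixes every $\omega_t$. By the Bruhat decomposition, $g$ sends every point of $\Spec R$ into the big cell, and so it factors through this open subscheme. Its component $h\in H(R)$ has $\omega_t(h)=1$ for all $t$. Since $G$ is simply connected, $h=1$.

We have $N^-=N_z^-\rtimes(N^-\cap L_z)$ and $N^+=(N^+\cap L_x)\ltimes N_x^+$. So we can write
\[
g=n\,\phi_\od\,\phi_\ev^{-1}\,n',\qquad n\in N_z^-(R),\quad n'\in N_x^+(R),
\]
with $\phi_1,\phi_3$ lower unitriangular and $\phi_0,\phi_2$ upper unitriangular. By Lemma~\ref{lem:Fg}(1), $\phi$ stabilizes $\Fs$, so it has the shape \eqref{eq:aut}. Triangularity makes the starred blocks zero, and makes each of $A,E,B$ both upper and lower unitriangular. Thus $\phi=1$ and $g=nn'$.
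\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $U$ be the open set of Lemma~\ref{lem:grade}. Consider the Zariski sheaf on $U$ given by
\[
\mc{T}(U')=\{g\in G(U'):\mb{F}(g)=\mb{F}|_{U'}\}.
\]
The group $\mc{N}$ acts on it. Locally on $U$ we have $\mb{F}=\phi\cdot\Fs$ with $\phi\in\Gamma'$, by \S\ref{bg:det}. There Lemmas~\ref{lem:Fg}(1) and \ref{lem:fibre} give
\[
\mc{T}=\phi_\od\,N_z^-\,N_x^+\,\phi_\ev^{-1}.
\]
Since $\phi_\od$ normalizes $N_z^-$ and $\phi_\ev$ normalizes $N_x^+$, the sheaf $\mc{T}$ is an $\mc{N}$-torsor.

Ordering the roots by height gives a finite chain of normal subgroups $\mc{N}=\mc{N}_0\supset\mc{N}_1\supset\dots\supset\mc{N}_\ell=1$ whose successive quotients, as sheaves on $U$, are $\mc{O}_U$. The quotient $\mc{T}/\mc{N}_1$ is an $\mc{O}_U$-torsor, so it has a section because $H^1(U,\mc{O})=0$. The preimage of this section is an $\mc{N}_1$-torsor inside $\mc{T}$. After $\ell$ such steps we reach a section of $\mc{T}$. Hence $\mc{T}(U)$ is nonempty, and $\mc{N}(U)$ acts simply transitively on it.

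Finally, $G$ and $\mc{N}$ are affine and $H^0(U,\mc{O})=R$. So $G(U)=G(R)$ and $\mc{N}(U)=\mc{N}(R)$, and the equation $\mb{F}(g)=\mb{F}$ holds over $R$ as soon as it holds over $U$.
\end{proof}

\section{Classification by double cosets}\label{sec:class}

In this section $r_1=1$, so that $V_1=V(\omega_{x_1})$ and $V_1^x$ is spanned by $v$. The complex $\mb{F}(g)$ has $H_0=R/I(g)$, where $I(g)$ is generated by the coordinates of $\pi(gv)\in F_1^*\otimes R$. This ideal depends only on the double coset $P_z^-(R)\,g\,P_x^+(R)$.

Let $(R,\mathfrak{m},k)$ be a local ring. Call an ideal $I\subseteq R$ \emph{admissible} if $R/I$ is resolved by a perfect complex of the fixed Dynkin format $(1,f_1,f_2,f_3)$. A finite free resolution over $R$ is the direct sum of the minimal one and a split exact complex. Hence the admissible ideals are the unit ideal and the grade 3 perfect ideals with Betti numbers $b_i\le f_i$. For the same reason, any two resolutions of $R/I$ of our format lie in one $\Gamma(R)$-orbit.

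Given an admissible $I$, choose such a resolution with determinant 1, and write it as $\mb{F}(g)$ using Theorem~\ref{thm:lift}. The reduction $\bar g\in G(k)$ lies in $P_z^-(k)\dot\sigma P_x^+(k)$ for a unique $[\sigma]\in W_z\backslash W/W_x$. We call $[\sigma]$ the \emph{class} of $I$.

\begin{prop}\label{prop:class}
The class of $I$ does not depend on the choices made. If $\varphi\colon R\to R'$ is a local homomorphism and $\varphi(I)R'$ has grade at least 3, then $\varphi(I)R'$ is admissible and has the same class as $I$.
\end{prop}

\begin{proof}
Let $g'$ be a second choice. By \eqref{eq:kerdelta}, $\mb{F}(g')=\phi\tau\cdot\mb{F}(g)$ with $\phi\in\Gamma'(R)$ and $\tau\in D(R)$. By Lemma~\ref{lem:Fg} this complex equals $\mb{F}(\phi_\od\,\theta_\tau(g)\,\phi_\ev^{-1})$. Theorem~\ref{thm:lift} then gives $g'\in P_z^-(R)\,\theta_\tau(g)\,P_x^+(R)$, so $\bar g'$ and $\bar g$ lie in the same double coset.

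The complex $\mb{F}(g)\otimes R'=\mb{F}(\varphi(g))$ is exact of determinant 1 away from $V(\varphi(I)R')$. It is perfect by Lemma~\ref{lem:grade}. As $\varphi$ is local, the reduction of $\varphi(g)$ is the image of $\bar g$ under an extension of residue fields.
\end{proof}

Now fix a field $\kk$ and consider $G/P_x^+\subseteq\mb{P}(V_1)$ over $\kk$. Put $\rho=s_{z_1}s_us_{x_1}$, and let $X$ be the closure of $N^-\rho v$ with its reduced structure. It is a Schubert variety of codimension 3. For $\sigma\in W$, let $S_\sigma$ be the local ring of $G/P_x^+$ at $\sigma v$, and let $I_\sigma\subseteq S_\sigma$ be the ideal of $X$. The next result contains Theorem~\ref{A}.

\begin{thm}\label{thm:class}
Let $\sigma\in W$.
\begin{enumerate}
\item The ideal $I_\sigma$ is admissible of class $[\sigma]$. It is the unit ideal exactly when $[\sigma]=[e]$.
\item An admissible ideal $I$ in a local $\kk$-algebra $R$ has class $[\sigma]$ if and only if $I=\varphi(I_\sigma)R$ for some local homomorphism $\varphi\colon S_\sigma\to R$.
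\end{enumerate}
\end{thm}

\begin{proof}
Let $Z\subset G/P_x^+$ be the subscheme cut out by the coordinates of $\pi\colon V_1\to F_1^*$. It is $P_z^-$-stable, and its pullback along $gv\colon\Spec R\to G/P_x^+$ has ideal $I(g)$. The weights of $F_1^*$ form the orbit $W_z\omega_{x_1}$, so $\sigma v\notin Z$ exactly when $\sigma\in W_zW_x$. Thus $Z$ is supported on the complement of the open orbit $P_z^-v$.

We claim that $Z=X$ as sets. The weight $\rho\omega_{x_1}=\omega_{x_1}-\alpha_{x_1}-\alpha_u-\alpha_{z_1}$ does not occur in $F_1^*$, so $X\subseteq Z$. Conversely, suppose $\sigma v\notin X$. Then $\sigma\not\ge\rho$, so a reduced word for $\sigma$ has no $s_u$ with an $s_{z_1}$ to its left and an $s_{x_1}$ to its right. Apart from $s_u$, reflections on different arms commute. So the word can be rearranged to put every $s_{x_1}$ to the left of every $s_{z_1}$. Hence $\sigma\in W_zW_x$ and $\sigma v\notin Z$. Both sets are unions of cells $N^-\sigma v$, and the claim follows.

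Let $S$ be the local ring of $G/P_x^+$ at any point, and let $g\in G(S)$ come from a local section of $G\to G/P_x^+$. The ideal $I(g)$ defines $Z$, so it has grade at least 3 in the regular ring $S$. By Lemma~\ref{lem:Fg}(3), the fibre of $\mb{F}(g)$ at each point outside $Z$ is exact of determinant 1. Hence $\mb{F}(g)$ is exact outside $Z$, and it is perfect by Lemma~\ref{lem:grade}. Its determinant is 1, as one sees at the generic point.

In particular $Z$ is Cohen--Macaulay. The orbit of $v$ under the subgroup $\SL_4$ on the vertices $x_1,u,z_1$ is the $\mb{P}^3$ spanned by $v$, $s_{x_1}v$, $s_us_{x_1}v$ and $\rho v$. It meets $Z$ in the reduced point $\rho v$. So the tangent space of $Z$ at $\rho v$ has codimension at least 3, and $Z$ is smooth there. Being irreducible, Cohen--Macaulay and generically reduced, $Z$ is reduced. Thus $Z=X$ as schemes. For $S=S_\sigma$ we now have $I(g)=I_\sigma$ and $\bar gv=\sigma v$, which proves (1).

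The ``if'' direction of (2) follows from (1) and Proposition~\ref{prop:class}. For the converse, write $I=I(g)$ with $\bar g\in P_z^-(k)\dot\sigma P_x^+(k)$. The groups $P_z^-(k)$ and $P_x^+(k)$ are generated by torus elements and root elements, and these lift to $R$. Multiplying $g$ by suitable lifts does not change $I(g)$, so we may assume $\bar g=\dot\sigma$. Then $gv\colon\Spec R\to G/P_x^+$ sends the closed point to $\sigma v$. It induces a local homomorphism $\varphi\colon S_\sigma\to R$, and $\varphi(I_\sigma)R=I(g)=I$.
\end{proof}

So the classes $[\sigma]\ne[e]$ partition the proper admissible ideals into nonempty families, each with a generic member. In particular, no finer partition is preserved by local specialization.

\section{Surjectivity of the higher structure maps}\label{sec:surj}

We now deduce Theorem~\ref{B} by showing that the higher structure maps are rows of the matrices found in Theorem~\ref{thm:lift}. In this section and the appendix, $r_1$ is again arbitrary, and everything is over a field $\kk$ of characteristic zero.

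\subsection{The generic ring}
We use the following parts of Weyman's construction \cite{W89,W18}, in the notation of \cite[\S3]{GNW}. We regard a homomorphism $w\colon\Rgen\to R$ as a point of $\Spec\Rgen$ \emph{lying over} the complex $\Fgen\otimes_wR$.

\begin{itemize}
\item[(G1)] The group $\Gamma$ acts rationally on $\Rgen$. The complex $\Fgen$ over $\Rgen$ is equivariant and acyclic, and some point lies over each resolution of the given format.

\item[(G2)] Let $\mb{L}=\bigoplus_{m>0}\mb{L}_m$ be the Lie algebra of $N_z^-$, graded by the coefficient of $-\alpha_{z_1}$. The action of $L_z$ on it extends to $\Gamma$, with
\[
\mb{L}_1=\textstyle\bigwedge^{r_1+1}F_1^*\otimes F_3\otimes(\det F_3\otimes\det F_2^*\otimes\det F_1).
\]
Put $\mc{K}=\det F_3^*\otimes\bigwedge^{r_3}F_2$ and $a_3=\bigwedge^{r_3}d_3\in\mc{K}\otimes\Rgen$. There are equivariant maps $p_m\colon\mb{L}_m^*\to\mc{K}\otimes\Rgen$ such that $a_3\wedge p_m$ is determined by the complex and by $p_1,\dots,p_{m-1}$. A point over a given split exact complex is determined by the values of the $p_m$.

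\item[(G3)] The algebra $\mb{L}$ acts on $\Rgen$ by locally nilpotent derivations, compatibly with $\Gamma$. An element $\xi\in\mb{L}_m$ kills the $d_i$ and $p_1,\dots,p_{m-1}$, and sends $p_m$ to $\xi\otimes a_3$. Exponentiating gives an action of $N_z^-$ on the points over each complex.

\item[(G4)] To $d_1,d_2,d_3,a_2,a_3$ attach the modules $V=V_1,V_2,V_3,V(\omega_{x_1}),V(\omega_{z_1})$ respectively. In each of these five cases $\Rgen$ contains a \emph{critical representation} $V^x\otimes V^*$, with $L_x$ acting on the first factor and $N_z^-L_z$ on the second. Its bottom component $V^x\otimes(V^z)^*$ consists of the entries of $d_i$ or $a_i$. The group $\Gamma$ acts on its $j$-th $z_1$-component through the natural inclusion in $V^x\otimes(V^z)^*\otimes(\mb{L}_1^*)^{\otimes j}$.
\end{itemize}

Restricting $w$ to a critical representation gives a map $\psi(w)\colon V^x\otimes R\to V\otimes R$, and
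\begin{equation}\label{eq:psi}
\psi(n\phi\cdot w)=n\,\phi_\od\,\psi(w)\,\phi_\ev^{-1}\qquad(n\in N_z^-(R),\ \phi\in\Gamma'(R)).
\end{equation}
By definition, $w^{(1)},w^{(2)},w^{(3)},w^{(a_2)},w^{(a_3)}$ are the transposes of the five maps $\psi(w)$.

We need their values over $\Fs$. These were found in \cite[\S3.5 and Theorem A.1]{GNW}; see also \cite{Ni}. Appendix~\ref{sec:app} gives a proof from (G1)--(G4).

\begin{lem}\label{lem:ssc}
There is a constant $\kappa\in\kk^\times$ such that the following holds once the $j$-th $z_1$-component of each $\psi$ is divided by $\kappa^j$. For every $R$-point $w$ over $\Fs$, there is $n\in N_z^-(R)$ with $\psi(w)=n\iota$ in all five cases.
\end{lem}

We make this rescaling from now on. It has no effect on surjectivity, on the $\Gamma'$-equivariance in \eqref{eq:psi}, or on $P_z^-$-orbits in $G/P_x^+$.

\subsection{Structure maps as rows of an invertible matrix}

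\begin{thm}\label{thm:surj}
Let $\mb{F}$ be a perfect complex of Dynkin format over a $\kk$-algebra $R$, and let $w\colon\Rgen\to R$ lie over $\mb{F}$. Then $w^{(1)},w^{(2)},w^{(3)},w^{(a_2)},w^{(a_3)}$ are surjective. If $\delta(\mb{F})=1$, there is $g\in G(R)$ with $\mb{F}(g)=\mb{F}$ and $\psi(w)=g\iota$ in all five cases.
\end{thm}

\begin{proof}
The group $\GL(F_0)$ acts trivially on $\mb{L}$. So acting on $w$ by an element of this group composes $w^{(1)}$ with an automorphism of $F_0$ and leaves the other four maps unchanged. We may therefore assume $\delta(\mb{F})=1$. It is enough to prove the last assertion, because $g\iota$ is a split injection.

Choose $g$ with $\mb{F}(g)=\mb{F}$ by Theorem~\ref{thm:lift}. We claim that on every small enough affine open $U'\subseteq U$ there is a unique $n\in N_z^-(U')$ with $\psi(w)=ng\iota$ in all five cases. Write $\mb{F}|_{U'}=\phi\cdot\Fs$ with $\phi\in\Gamma'(U')$. Replacing $w$ by $\phi^{-1}w$ and $g$ by $\phi_\od^{-1}g\phi_\ev$ reduces the claim to the case $\mb{F}=\Fs$. There $g\in N_z^-N_x^+$ by Lemma~\ref{lem:fibre}, so $n$ exists by Lemma~\ref{lem:ssc}. For uniqueness, use $V(\omega_{z_1})$. The stabilizer of its highest weight line is the parabolic opposite to $P_z^-$, which meets $N_z^-$ trivially.

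By uniqueness, the local elements glue to some $n\in N_z^-(U)=N_z^-(R)$. The identities $\psi(w)=ng\iota$ hold on $U$, and hence over $R$. So $ng$ is the required element.
\end{proof}

\begin{remark}
Let $r_1=1$ and let $R$ be local. In \cite[\S5]{GNW}, the double coset of an ideal is defined by the $P_z^-$-orbit of the point $w^{(1)}\otimes k$. By Theorem~\ref{thm:surj} this point is $\bar gv$, so their invariant is the class defined in \S\ref{sec:class}. Theorem~\ref{thm:class} therefore gives \cite[Theorems 5.3 and 5.4]{GNW} in their original form.
\end{remark}

\section{Further remarks}

The set $W_z\backslash W/W_x$ does not depend on $\kk$. So the numbers of families counted in \cite[Theorem 5.8]{GNW} are valid in every characteristic.

The Dynkin hypothesis enters the proof of Theorem~\ref{thm:lift} through the existence of $G$ as an affine group scheme with a finitely filtered $\mc{N}$. It cannot simply be dropped: by \cite[Example 6.1]{GNW}, Theorem~\ref{B} fails for the ideal $(x,y,z)^2$, whose format is $(1,6,8,3)$. It would be interesting to know what the torsor $\mc{T}$ still records for such formats.

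\appendix
\section{Points of the generic ring over the split complex}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:ssc}]
As in \cite{GNW}, we first reduce to a single symmetric point. Over $\Fs$, the element $a_3$ is one of the standard basis vectors of $\mc{K}$. Call a point over $\Fs$ \emph{normalized} if each $p_m$ has coordinate zero along this vector. By (G3), any point over $\Fs$ can be normalized by applying elements of $\exp(\mb{L}_m\otimes R)$ for $m=1,2,\dots$ in turn. By (G2) there is at most one normalized $R$-point, since $a_3\wedge p_m$ gives the other coordinates of $p_m$. By (G1) there is thus a normalized $\kk$-point $w_0$, and
\begin{equation}\label{eq:orbit}
\text{every $R$-point over $\Fs$ lies in $N_z^-(R)\,w_0$.}
\end{equation}
The torus $D$ preserves normalized points, so it fixes $w_0$. It remains to compute $\psi_0=\psi(w_0)$.

Let $Y_t$ be the Chevalley generator of weight $-\alpha_t$. Let $c$ be the last basis vector of $C$ and $b$ the first basis vector of $F_3$. On $F_2$, the operator $Y_{z_1}$ sends $c$ to $b$ and kills the other basis vectors. In $\mb{L}_1$, it is the highest weight vector for $L_z$. The formula in (G2) gives it the $D$-weight of $c^*\otimes b$, which is $-\alpha_{z_1}$. Hence $D$ acts on $\mb{L}$ by the automorphisms $\theta_\tau$.

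\emph{The value on $v$.} Consider the one-parameter subgroup of $D$ that scales $F_3$. It acts with weight 1 on $\mb{L}_1$, and in all five cases it acts trivially on $v\otimes(V^z)^*$. By (G4), it acts with nonzero weight on each higher $z_1$-component of $v\otimes V^*$. These functions therefore vanish at the fixed point $w_0$. So $\psi_0(v)$ lies in $V^z$, where it can be read off from $\Fs$. We get $\psi_0(v)=v$, with the signs of the multipliers chosen accordingly.

\emph{Commutation with the $Y_t$.} Let $t\ne x_1$, and work over $\kk[\epsilon]/(\epsilon^2)$. Define $\phi^t\in\Gamma'$ by
\[
\phi^t_\ev=1+\epsilon Y_t,\qquad
\phi^t_\od=\begin{cases}1+\epsilon Y_t&\text{if }t\ne z_1,\\ 1&\text{if }t=z_1.\end{cases}
\]
By \eqref{eq:aut} it stabilizes $\Fs$. So $\phi^tw_0$ is a tangent vector at $w_0$ to the fibre over $\Fs$, and it has $D$-weight $-\alpha_t$. By \eqref{eq:orbit}, this tangent space is a $D$-equivariant quotient of $\mb{L}$. The weight $-\alpha_t$ occurs in $\mb{L}$ only for $t=z_1$. Hence $\phi^tw_0=w_0$ for $t\ne z_1$, and $\phi^{z_1}w_0=(1-\epsilon\kappa Y_{z_1})w_0$ for some $\kappa\in\kk$, where the last $Y_{z_1}$ acts through $\mb{L}$. Applying \eqref{eq:psi} gives
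\begin{equation}\label{eq:comm}
\psi_0Y_t=Y_t\psi_0\quad(t\ne x_1,z_1),\qquad \psi_0Y_{z_1}=\kappa Y_{z_1}\psi_0.
\end{equation}

\emph{The constant is nonzero.} Let $\zeta\in F_1\otimes\Rgen$ be the relation among the last $r_1+1$ columns of $d_1$ given by Cramer's rule. It is an $\SL(F_2)$-invariant cycle, and $\zeta(w_0)=\pm c$. Since $\Fgen$ is acyclic and $\SL(F_2)$ is linearly reductive, $\zeta=d_2\mu$ for some invariant $\mu\in F_2\otimes\Rgen$. Then $\mu(w_0)\in\pm c+F_3$, and invariance gives
\[
\mu(\phi^{z_1}w_0)=(1+\epsilon Y_{z_1})\mu(w_0)=\mu(w_0)\pm\epsilon b.
\]
So $\phi^{z_1}w_0\ne w_0$, which shows $\kappa\ne0$.

The module $V^x$ is generated from $v$ by the $Y_t$ with $t\ne x_1$. Thus \eqref{eq:comm} gives $\psi_0=\Theta\iota$, where $\Theta$ multiplies the $j$-th $z_1$-component of $V$ by $\kappa^j$. For $w=nw_0$ we obtain $\Theta^{-1}\psi(w)=(\Theta^{-1}n\Theta)\iota$. Here $\Theta^{-1}n\Theta$ is the image of $n$ under the automorphism of $N_z^-$ that scales $\mb{L}_m$ by $\kappa^{-m}$, so it is the same element in all five cases. Together with \eqref{eq:orbit}, this proves the lemma.
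\end{proof}

\end{document}
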